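# Two short proofs for generalized blob algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Woodcock introduced quotients $H^{\mathcal D}(n,d)$ of the cyclotomic Hecke algebras, identified $H^{\mathcal D}(n,2)$ with the blob algebra, and proved a linkage principle for all $d$. We obtain the identification by computing one product in two ways. This also gives its exact range of validity and corrects the printed statement. We obtain the linkage principle from one telescoping identity, without walks or cellular bases. Both proofs work over every field.

## 1. Statements and previous work

The paper [MW] labels no result "Theorem". Its introduction singles out two results about the new algebras: the identification with the blob algebra, Proposition (4.4), and the linkage principle, Proposition (3.7). I prove both. I do not treat the motivating example of its §1.1, whose decomposition numbers are quoted from an earlier paper, or its tensor space constructions.

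### The algebras

Let $k$ be a field, $q\in k^\times$ and $\lambda_1,\dots,\lambda_d\in k$. The finite-dimensional algebra $H=H(n,d)$ of [AK] has generators $X,g_1,\dots,g_{n-1}$ and relations
$$g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad Xg_1Xg_1=g_1Xg_1X,$$
$$g_ig_j=g_jg_i\quad(|i-j|>1),\qquad Xg_j=g_jX\quad(j>1),$$
$$(g_i-q)(g_i+q^{-1})=0,\qquad \prod_{i=1}^d(X-\lambda_i)=0.$$
Put $X_1=X$, $X_{j+1}=g_jX_jg_j$ and $u_i=g_i-q$. The *generalized blob algebra* $H^{\mathcal D}=H^{\mathcal D}(n,d)$ is the quotient of $H$ by the elements
$$E_l=\Big(\prod_{i\ne l}(X_1-\lambda_i)(X_2-\lambda_i)\Big)u_1\qquad(1\le l\le d).$$
Up to units, these are the preidempotents $\mathbf e_2^{-l}$ of [MW, §2]. For $n=1$ no quotient is taken.

### The identification

Let $d=2$ and put
$$\delta=-q-q^{-1},\qquad \epsilon=\lambda_2-\lambda_1,\qquad y=q^{-1}\lambda_1-q\lambda_2,\qquad y'=y-\delta\epsilon=q^{-1}\lambda_2-q\lambda_1.$$
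The *blob algebra* $b_n$ of Martin and Saleur has generators $U_0,\dots,U_{n-1}$ and relations
$$U_0^2=\epsilon U_0,\qquad U_i^2=\delta U_i\quad(i\ge1),\qquad U_iU_j=U_jU_i\quad(|i-j|>1),\tag{B1}$$
$$U_1U_0U_1=yU_1,\qquad U_iU_jU_i=U_i\quad(i,j\ge1,\ |i-j|=1).\tag{B2}$$
The normalization in [MW] is $\lambda_1=q^m/(q-q^{-1})$, $\lambda_2=q^{-m}/(q-q^{-1})$. In quantum numbers, it gives $\epsilon=-[m]$, $y=[m-1]$ and $y'=-[m+1]$.

**Theorem 1.** *Put $u_0=X-\lambda_1$. Then $u_i\mapsto U_i$ defines a surjection $\phi:H^{\mathcal D}(n,2)\to b_n$. For $n\le2$ it is an isomorphism whenever $\epsilon\neq0$. For $n\ge3$ it is an isomorphism if and only if $\epsilon yy'\ne0$.*

In the above normalization the last condition reads $[m-1][m][m+1]\ne0$. The printed statement omits this condition, but the "only if" part shows that it cannot be dropped.

### The linkage principle

A *weight* is a vector $\mu\in\mathbb Z_{\ge0}^d$ with sum $n$. It labels the multipartition $((\mu_1),\dots,(\mu_d))$ and a standard module $\Delta_\mu$, whose definition is recalled in §3.

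A *wall* is a triple $(i,j;x)$ with $i\neq j$, $x\in\mathbb Z$ and $\lambda_iq^{2x}=\lambda_j$. Its reflection acts on $\mathbb Z^d$ by
$$(\mu_i,\mu_j)\longmapsto(\mu_j+x,\ \mu_i-x),$$
fixing the other coordinates. Let $W$ be the group generated by these reflections. The sign of $x$ is that of [MW, (3.3), (3.4)] and of the example in their §4.1. It is misprinted in their (3.6).

**Theorem 2.** *If $\Delta_\mu$ and $\Delta_\nu$ have composition factors in a common block of $H$, or of $H^{\mathcal D}$, then $\nu\in W\mu$. In particular, this holds if they share a composition factor or if $\operatorname{Hom}(\Delta_\mu,\Delta_\nu)\ne0$.*

### Previous proofs and what is new

**The identification.** Martin and Woodcock reduce the problem to showing that $f=u_1u_2u_1-u_1$ lies in the defining ideal $\mathcal D$. I keep this reduction and reprove it. They then expand three elements of $f\mathcal Df$ and eliminate $fXf$ and $fXg_1Xf$. This works when $[2][3][m-1][m+1]\neq0$. The remaining cases are left to "a more tedious calculation", which is not given.

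The later work I know, such as [PR], uses their result under hypotheses that include $\epsilon yy'\ne0$. Under such hypotheses one can also count dimensions with the graded cellular basis of [LR], which rests on the Khovanov–Lauda–Rouquier presentation.

The new step here is the two-line computation (4). It needs no elimination, basis, dimension count or representation, and it never divides by $[2]$ or $[3]$. Together with a short converse, it settles the cases left unproved in [MW].

**Linkage.** The proof in [MW, (3.2)–(3.7)] uses triangular bases and a classification of walks with equal eigenvalue sequences. It assumes that the $\lambda_i$ are distinct. It reaches the statement about blocks only under a further assumption on the simple modules. The later alcove-geometric treatments [BCS, LP] also use paths, together with graded cellular bases, and prove finer results.

Graham and Lehrer [GL] showed that the multiset of residues is a block invariant, and Lyle and Mathas [LM] classified the blocks of $H$. Steps 1 and 2 of §3 reprove the classical invariance. The simplification is to pass from that multiset directly to the $W$-orbit by identity (7). This removes the walks and both extra assumptions. The telescoping idea itself is familiar from beta-numbers and Nakayama's rule, and I claim only its use as a shortcut here.

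Apart from [MW], the literature is cited from memory, without a search.

## 2. Proof of Theorem 1

For $n=1$ the two presentations coincide, so let $n\ge2$.

### Step 1. Rewrite the relations

In the generators $u_0,\dots,u_{n-1}$, the quadratic and commutation relations of $H$ are exactly (B1). We rewrite the other relations using only these.

Substitute $g_i=u_i+q$ and use $q\delta+q^2=-1$. The three-term braid relation becomes
$$u_iu_{i+1}u_i-u_i=u_{i+1}u_iu_{i+1}-u_{i+1}\qquad(1\le i\le n-2).\tag{1}$$
Call the common value $f_i$.

Put $\sigma=\lambda_1+\lambda_2$ and
$$r=u_1u_0u_1-yu_1=u_1Xu_1+q\sigma u_1.$$
Then
$$X_2=r+q(Xu_1+u_1X-\sigma u_1)+q^2X.$$
The commutator of $X$ with the bracket is $[X^2-\sigma X,u_1]=0$. So the four-term braid relation $XX_2=X_2X$ becomes $Xr=rX$.

Since $g_1u_1=-q^{-1}u_1$, we have
$$X_2u_1=-q^{-1}(u_1+q)Xu_1=(\sigma-X)u_1-q^{-1}r.$$
Also $(X-\lambda_i)(\sigma-\lambda_i-X)=0$. Hence the two elements $E_l$ are
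$$(X-\lambda_i)(X_2-\lambda_i)u_1=-q^{-1}(X-\lambda_i)\,r\qquad(i=1,2).\tag{2}$$

The relations (B2) say that $r$ and both sides of (1) vanish. Thus $\phi$ is a well-defined surjection, and its kernel is generated by $r$ and the $f_i$. If $\epsilon\ne0$, subtracting the two elements (2) gives $r=0$ in $H^{\mathcal D}$. This settles $n=2$.

### Step 2. Compute $fu_0f$ in two ways

Let $n\ge3$ and $\epsilon\ne0$, and work in $H^{\mathcal D}$. By (1),
$$f:=f_1=u_1(u_2u_1-1)=u_2(u_1u_2-1).$$
From these factorizations, $r=0$ and $u_2u_0=u_0u_2$, we read off
$$u_1f=u_2f=\delta f,\qquad u_1u_0f=yf,\qquad u_2u_0f=\delta u_0f.\tag{3}$$
Now apply both sides of (1) to $u_0f$:
$$\begin{aligned}(u_1u_2u_1-u_1)\,u_0f&=\delta^2yf-yf,\\ (u_2u_1u_2-u_2)\,u_0f&=\delta^2yf-\delta u_0f.\end{aligned}\tag{4}$$
So $\delta u_0f=yf$. Therefore $y^2f=\delta^2u_0^2f=\delta\epsilon yf$, that is,
$$yy'f=0.$$

If $yy'\ne0$, then $f_1=0$. By the braid relations, conjugation by $g_1\cdots g_{n-1}$ sends $g_i$ to $g_{i+1}$ for $1\le i\le n-2$. So every $f_i$ is conjugate to $f_1$ and vanishes. Hence $\phi$ is an isomorphism.

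### Step 3. The condition is necessary

Let $n\ge3$ and $\epsilon yy'=0$. We can then write $\{l,i\}=\{1,2\}$ with
$$(\lambda_l-\lambda_i)(q^{-2}\lambda_l-\lambda_i)=0.$$
Map $H$ onto the ordinary Hecke algebra of $S_n$ by $X\mapsto\lambda_l$ and $g_j\mapsto g_j$. This kills $E_i$, which has the factor $X-\lambda_l$. Since $g_1^2u_1=q^{-2}u_1$, it also sends $E_l$ to
$$(\lambda_l-\lambda_i)(q^{-2}\lambda_l-\lambda_i)u_1=0.$$
So the map factors through $H^{\mathcal D}$.

The ordinary Hecke algebra has the standard basis $\{g_w:w\in S_n\}$, and $g_1g_2g_1$ has coefficient $1$ in the image of $f_1$. Thus $f_1\ne0$ in $H^{\mathcal D}$, whereas $\phi(f_1)=0$. ∎

**A numerical counterexample to the printed statement.** Take $k=\mathbb C$, $n=3$, $q=2$ and $m=1$, so that $\lambda_1=4/3$ and $\lambda_2=1/3$. The character $X\mapsto4/3$, $g_i\mapsto-1/2$ sends $X_2$ to $1/3$. It therefore kills $E_1$ and $E_2$, but it sends $f_1$ to $-105/8$.

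**The other descriptions of the quotient in [MW] are also covered.** Their §1.2 uses normalized idempotents. These are defined only when $\delta\epsilon yy'\neq0$, and there Theorem 1 applies. Their (4.3) uses relations equivalent to $r=0$. If those are taken as the definition, Step 2 gives the isomorphism whenever $yy'\ne0$, even if $\epsilon=0$.

## 3. Proof of Theorem 2

Write $Q=q^2$ and $z=q-q^{-1}$, so that $g_j^{-1}=g_j-z$.

### The standard modules

First regard the parameters as indeterminates, and let $\mathcal K$ be the fraction field of $\mathcal A=\mathbb Z[q^{\pm1},\lambda_1,\dots,\lambda_d]$. The generic simple module $V_\mu$ is defined by the seminormal matrices of Hoefsmit and Ariki–Koike [AK]. For our weights they are as follows.

There is a $\mathcal K$-basis vector $v_w$ for each word $w=w_1\cdots w_n$ in which the letter $i$ occurs $\mu_i$ times. Put
$$c_j(w)=\lambda_{w_j}Q^{\#\{p<j\,:\,w_p=w_j\}}.$$
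Given $j<n$, write $a=c_j(w)$ and $b=c_{j+1}(w)$, and let $w'$ be $w$ with positions $j,j+1$ exchanged. The action is
$$Xv_w=\lambda_{w_1}v_w,\qquad g_jv_w=\gamma v_w+(q^{-1}+\gamma)v_{w'},\qquad\gamma=\frac{zb}{b-a},\tag{5}$$
where the term in $v_{w'}$ is omitted if $w_j=w_{j+1}$.

The standard module over $k$ is $\Delta_\mu=k\otimes_{\mathcal A}L$, where $L\subset V_\mu$ is an $\mathcal A$-lattice stable under the generators. The usual choice is the Specht lattice. The proof works for every choice.

### Step 1. The coefficients of $C(t)=\prod_{j=1}^n(t-X_j)$ are central

This is Bernstein's observation. First, $g_i$ commutes with $X_j$ for $j\ne i,i+1$. This is immediate for $j<i$. For $j=i+2$, the braid relation gives
$$g_iX_{i+2}=g_{i+1}g_ig_{i+1}X_ig_ig_{i+1}=g_{i+1}g_iX_ig_{i+1}g_ig_{i+1}=X_{i+2}g_i,$$
and larger $j$ follow from the recursion for $X_j$.

Next, $X$ commutes with $X_2,g_2,g_3,\dots$, hence with every $X_j$. So $X_j$ commutes with $X,g_1,\dots,g_{j-2}$, hence with $X_1,\dots,X_{j-1}$.

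Finally,
$$g_iX_i=X_{i+1}g_i-zX_{i+1},\qquad g_iX_{i+1}=X_ig_i+zX_{i+1},$$
$$g_iX_iX_{i+1}=g_iX_ig_iX_ig_i=X_{i+1}X_ig_i.$$
Thus $g_i$ commutes with $X_i+X_{i+1}$ and with $X_iX_{i+1}$. Every generator therefore commutes with $C(t)$.

### Step 2. The value of $C(t)$ on $\Delta_\mu$

Define operators $D_j$ on $V_\mu$ by $D_jv_w=c_j(w)v_w$. In (5) we have $b(\gamma-z)=a\gamma$, and $c_{j+1}(w')=a$ whenever the term in $v_{w'}$ is present. Hence
$$D_{j+1}(g_j-z)v_w=a\,g_jv_w=g_jD_jv_w.$$
So $D_{j+1}=g_jD_jg_j$. Since $X$ acts as $D_1$, each $X_j$ acts as $D_j$.

This also confirms that $\Delta_\mu$ is an $H^{\mathcal D}$-module. The two factors of $E_l$ commute. The factor $u_1$ kills $v_w$ if $w_1=w_2$, and the bracketed product kills it otherwise.

For every $w$, the elements $c_1(w),\dots,c_n(w)$ form the same multiset
$$R_\mu=\{\lambda_iQ^p:1\le i\le d,\ 0\le p<\mu_i\}.$$
So $C(t)$ acts on $V_\mu$ as the scalar polynomial $\prod_{c\in R_\mu}(t-c)\in\mathcal A[t]$. The same formula then holds on $L$, on $\Delta_\mu$, and on all subquotients of $\Delta_\mu$. From now on we read $R_\mu$ as a multiset in $k$.

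The centre of a block is a local ring. Hence a central element cannot act by two different scalars on nonzero modules in one block. Applying this to the coefficients of $C(t)$, the hypothesis of Theorem 2 gives
$$R_\mu=R_\nu.\tag{6}$$

### Step 3. Telescope

For any $\xi\in\mathbb Z^d$ put $T(\xi)=(\lambda_1Q^{\xi_1},\dots,\lambda_dQ^{\xi_d})$. We have the identity of multisets
$$QR_\mu\sqcup\{\lambda_1,\dots,\lambda_d\}=R_\mu\sqcup\{\lambda_1Q^{\mu_1},\dots,\lambda_dQ^{\mu_d}\},\tag{7}$$
because both sides list the $\lambda_iQ^p$ with $0\le p\le\mu_i$. By (6) and (7), **$T(\nu)$ is a permutation of $T(\mu)$.**

Put indices $i,j$ in the same *class* if $\lambda_j\in Q^{\mathbb Z}\lambda_i$. The permutation just found preserves classes. Counting the members of (6) in each set $Q^{\mathbb Z}\lambda_i$ shows that $\mu$ and $\nu$ have the same coordinate sum over each class. The group $W$ preserves these sums.

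Any two distinct indices $i,j$ in one class belong to a wall $(i,j;x)$, and its reflection exchanges entries $i$ and $j$ of $T$. So there is $\mu'\in W\mu$ with $T(\mu')=T(\nu)$. The vector $h=\nu-\mu'$ then has sum zero over each class and satisfies $\lambda_iQ^{h_i}=\lambda_i$ for all $i$.

Fix an index $j$ in each class. For every other $i$ in that class choose a wall $(i,j;x)$. Then $(i,j;x+h_i)$ is also a wall. Reflecting in the first and then in the second is translation by $h_i(e_i-e_j)$, where the $e_i$ are the unit vectors. Since the class sums of $h$ vanish, these translations add up to $h$. Hence $\nu=\mu'+h\in W\mu$. ∎
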